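\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\jb}{{\mathbf j}}
\newcommand{\tb}{{\mathbf t}}
\newcommand{\ub}{{\mathbf u}}
\newcommand{\vb}{{\mathbf v}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Summability and approximation on the hexagon]
{Short proofs for summability and approximation on the hexagonal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Xu says that the $(C,2)$ means of a hexagonal Fourier series are
positive and that the $(C,1)$ means of a continuous function converge
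uniformly. A short proof is given that needs no formula for the Dirichlet
kernel. Positivity is a count of lattice points in a triangle. Convergence,
for every positive order at once, comes from the Poisson kernel of one variable
and Cauchy's formula. Abel summability and the direct and inverse theorems of
best approximation are also reduced to kernels of one variable.
\end{abstract}

\maketitle

\section{Introduction}

The regular hexagon tiles the plane by lattice translations and therefore
carries an orthogonal basis of exponentials \cite{F}. The resulting Fourier
series, summed over dilates of the hexagon, were studied in \cite{Sun, LSX},
where a closed formula for the Dirichlet kernel can be found. Starting from
that formula, Xu \cite{X} proved the hexagonal form of Fej\'er's theorem:
\emph{the $(C,2)$ means are positive operators, and the $(C,1)$ means of a
continuous periodic function converge to it uniformly}
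\cite[Theorems 3.4 and 3.5]{X}. We regard this as the main theorem of that
paper, and our aim is to prove it more simply. We also reprove the theorems of
\cite{X} on Abel summability and best approximation.

In \cite{X}, positivity is obtained by summing the closed formula, recognizing
the result as a sum of two squares, and checking this by a long trigonometric
computation. We know of no other earlier proof; the analogue for Fourier
integrals is in \cite{X15}. Convergence is obtained by estimating a double
integral over three regions. Guven \cite{G} used a similar subdivision to bound
the norm of the $(C,\delta)$ means by $c\log n$ for $0<\delta<1$. The closest
work, and the simplest earlier proof of convergence that we know, is the recent
paper \cite{X26}. There the case $\delta=1$ follows from the closed formula and
Young's convolution inequality. Convergence for all $\delta>0$, conjectured in
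\cite{X}, then follows from a summation by parts and a further estimate for
differences of $(C,1)$ kernels. For summation over general polyhedra, see
\cite{P, T}.

We replace the closed formula by the following observation. If
$j_1+j_2+j_3=0$, then two of the $j_\ell$ have weakly the same sign and the
third is minus their sum. Hence, with $x^\pm=\max\{\pm x,0\}$,
\begin{equation}\label{norm}
 |\jb|:=\max_\ell |j_\ell| = \sum_\ell j_\ell^+=\sum_\ell j_\ell^-
   =\tfrac12\bigl(|j_1|+|j_2|+|j_3|\bigr).
\end{equation}
The two middle expressions show that the $(C,2)$ kernel is a multiple of the
squared modulus of an exponential sum over a triangle. The last one shows that
the Poisson integral is a product of three Poisson integrals of one variable,
even when its parameter is complex. As a result, the proof has no trigonometric
computation, no subdivision of the hexagon and no summation by parts, and it
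estimates only single integrals.

Several ideas are borrowed. The square is modeled on Fej\'er's, and the count
behind it is the lattice form of the fact that a simplex meets its translates
in homothetic simplices \cite{RS}. Deducing summability from bounds for a
semigroup at complex times is a known technique in the theory of spectral
multipliers; see, for example, \cite{GP}. Section 4 uses the classical devices
of Jackson, Stechkin, F. Riesz and Bernstein; see \cite{DL, Z}.

Section 2 fixes the notation. Section 3 treats summability; the main theorem
is contained in Theorems \ref{thm:pos} and \ref{thm:conv}. Section 4, which is
independent of Section 3, treats best approximation.

\section{Fourier series on the hexagon}

We use the homogeneous coordinates of \cite{X}. Let $\RR_H^3$ be the plane
$t_1+t_2+t_3=0$, let $\ZZ_H^3=\ZZ^3\cap\RR_H^3$, and put
$$
 \vb_1=(2,-1,-1),\qquad \vb_2=(-1,2,-1),\qquad \vb_3=(-1,-1,2).
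$$
A function on $\RR_H^3$ is \emph{$H$-periodic} if these vectors are periods.
Up to its boundary, the hexagon $\Omega=\RR_H^3\cap[-1,1]^3$ is a fundamental
domain, and we normalize its area to be $1$. We write $L^p$, $1\le p<\infty$,
for the Lebesgue spaces of $H$-periodic functions. For $p=\infty$ the symbol
denotes the continuous $H$-periodic functions with the uniform norm. Let
$$
 \phi_\jb(\tb)=\e^{\frac{2\pi i}{3}\jb\cdot\tb},\qquad
 \wh f_\jb=\int_\Omega f\,\overline{\phi_\jb}\,d\tb \qquad (\jb\in\ZZ_H^3),
$$
and let $\CH_n$ be the span of the $\phi_\jb$ with $|\jb|\le n$. For
$s\in\RR^3$ put $\vb(s)=s_1\vb_1+s_2\vb_2+s_3\vb_3$. Since
$\jb\cdot\vb_\ell=3j_\ell$,
\begin{equation}\label{shift}
 \phi_\jb(\tb+\vb(s))=\e^{2\pi i(j_1s_1+j_2s_2+j_3s_3)}\phi_\jb(\tb).
\end{equation}
In the basis $\vb_1,\vb_2$, the $\phi_\jb$ are thus the usual double
trigonometric system. In particular they are orthonormal, and their span is
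dense in $L^p$ for $1\le p\le\infty$.

Let $I=[-\frac12,\frac12]$. For an even continuous function $g$ of period $1$,
with Fourier coefficients $\wh g(m)=\int_I g(s)\e^{2\pi ims}ds$, define
$$
 T_gf(\tb)=\int_{I^3}f(\tb+\vb(s))\,g(s_1)g(s_2)g(s_3)\,ds.
$$
By \eqref{shift} and Minkowski's inequality,
\begin{equation}\label{T}
 T_g\phi_\jb=\wh g(j_1)\wh g(j_2)\wh g(j_3)\,\phi_\jb,\qquad
 \|T_gf\|_p\le\Bigl(\int_I|g|\,ds\Bigr)^3\|f\|_p .
\end{equation}

Below, $c$ denotes constants that depend at most on the parameters $\delta$,
$\ve$ and the order $r$ of the modulus of smoothness.

\section{Summability on the hexagon}

\subsection{Abel summability}
For complex $z$ and $w$ in the open unit disk, let
$$
 P_zf=\sum_{\jb\in\ZZ_H^3}z^{|\jb|}\wh f_\jb\,\phi_\jb,\qquad
 g_w(s)=\sum_{m\in\ZZ}w^{|m|}\e^{2\pi ims}.
$$
Thus $P_z$ is the hexagonal Poisson integral and $g_w$ is the ordinary Poisson
kernel. Summing two geometric series gives
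\begin{equation}\label{g}
 g_w(s)=a+w\e^{-2\pi is}b=(1-w^2)ab,\qquad
 a=\frac1{1-w\e^{2\pi is}},\quad b=\frac1{1-w\e^{-2\pi is}}.
\end{equation}

\begin{prop}\label{prop:P}
If $w^2=z$, then $P_z=T_{g_w}$.
\end{prop}

\begin{proof}
By \eqref{norm}, $z^{|\jb|}=w^{|j_1|}w^{|j_2|}w^{|j_3|}$, so the two operators
agree on each $\phi_\jb$ by \eqref{T}. Both are convolutions with finite
measures on the torus, and these measures must then be equal.
\end{proof}

\begin{thm}\label{thm:Abel}
For $0\le\rho<1$ the operator $P_\rho$ is positive. If $f$ is bounded,
measurable and $H$-periodic, then $P_\rho f(\tb)\to f(\tb)$ as $\rho\to1-$ at
every point of continuity. The convergence is uniform if $f$ is continuous.
\end{thm}

\begin{proof}
For $w=\sqrt\rho$, the kernel $g_w=(1-\rho)|a|^2$ is positive and has integral
$1$. Hence $P_\rho=T_{g_w}$ is positive and, for $0<\eta<\frac12$,
$$
 |P_\rho f(\tb)-f(\tb)|\le\sup_{s\in[-\eta,\eta]^3}|f(\tb+\vb(s))-f(\tb)|
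 +6\sup|f|\int_{\eta\le|s|\le1/2}g_w(s)\,ds.
$$
The last integral is $O(1-\rho)$ for fixed $\eta$. Let $\rho\to1-$ and then
$\eta\to0$.
\end{proof}

\subsection{Ces\`aro summability}
Let $A_n^\delta=\binom{n+\delta}{n}$, so that
$\sum_nA_n^\delta z^n=(1-z)^{-\delta-1}$ and
$A_n^\delta/n^\delta\to1/\Gamma(\delta+1)$. For $\delta>0$, the $(C,\delta)$
means are the convolutions
$$
 S_n^\delta f=f*K_n^\delta,\qquad
 K_n^\delta=\frac1{A_n^\delta}\sum_{|\jb|\le n}A_{n-|\jb|}^\delta\,\phi_\jb .
$$
The triangle
$\Lambda_n=\{\alpha\in\NN_0^3:\alpha_1+\alpha_2+\alpha_3=n\}$ has $A_n^2$
points for $n\ge0$ and is empty for $n<0$.

\begin{thm}\label{thm:pos}
The $(C,2)$ means are positive operators. More precisely,
$$
 \binom{n+2}{2}K_n^2(\tb)=|h_n(\tb)|^2,\qquad\text{where}\quad
 h_n(\tb)=\sum_{\alpha\in\Lambda_n}\e^{\frac{2\pi i}{3}\alpha\cdot\tb}.
$$
\end{thm}

\begin{proof}
We have $|h_n|^2=\sum_{\alpha,\beta\in\Lambda_n}\phi_{\alpha-\beta}$. The
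solutions of $\alpha-\beta=\jb$ in $\NN_0^3$ are $\alpha=\jb^++\gamma$,
$\beta=\jb^-+\gamma$ with $\gamma\in\NN_0^3$, where $\jb^\pm$ is taken
coordinatewise. By \eqref{norm}, $\alpha$ and $\beta$ lie in $\Lambda_n$
exactly when $\gamma\in\Lambda_{n-|\jb|}$. So $\phi_\jb$ occurs
$A_{n-|\jb|}^2$ times if $|\jb|\le n$, and otherwise not at all.
\end{proof}

For convergence we need one elementary integral. If $0\le\rho<1$ and $s\in I$,
then $|1-\rho\e^{2\pi is}|\ge1-\rho$, and therefore also
$2|1-\rho\e^{2\pi is}|\ge|1-\e^{2\pi is}|\ge4|s|$. Hence, for $\ve>0$,
\begin{equation}\label{int}
 \int_I\frac{ds}{|1-\rho\e^{2\pi is}|^{1+\ve}}
 \le\int_0^\infty\frac{du}{\max\{1-\rho,u\}^{1+\ve}}
 =\frac{1+1/\ve}{(1-\rho)^\ve}.
\end{equation}

\begin{thm}\label{thm:conv}
Let $\delta>0$, $1\le p\le\infty$ and $f\in L^p$. Then
$\|S_n^\delta f-f\|_p\to0$. In particular, the $(C,1)$ means of a continuous
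$H$-periodic function converge to it uniformly.
\end{thm}

\begin{proof}
Let $\ve=\min\{\delta/4,1\}$, $|z|<1$ and $w^2=z$. With $M=\max\{|a|,|b|\}$,
the two expressions in \eqref{g} give $|g_w|\le2M$ and $|g_w|\le|1-z|M^2$.
Their geometric mean with weights $1-\ve$ and $\ve$ yields
$$
 |g_w|\le2|1-z|^\ve\bigl(|a|^{1+\ve}+|b|^{1+\ve}\bigr).
$$
We integrate this by \eqref{int} with $\rho=|w|$; the argument of $w$ only
translates $a$ and $b$. As $1-|z|\le2(1-|w|)$, Proposition \ref{prop:P} and
\eqref{T} give
\begin{equation}\label{Pz}
 \|P_zf\|_p\le c\left(\frac{|1-z|}{1-|z|}\right)^{3\ve}\|f\|_p .
\end{equation}
By definition, $A_n^\delta S_n^\delta f$ is the coefficient of $z^n$ in
$(1-z)^{-\delta-1}P_zf$. For $n\ge1$, apply Cauchy's formula on the circle
$z=\frac n{n+1}\e^{2\pi is}$, where $|z|^{-n}\le\e$. By \eqref{Pz}, and by
\eqref{int} with $\delta-3\ve>0$ in place of $\ve$,
$$
 A_n^\delta\|S_n^\delta f\|_p
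 \le c\,(n+1)^{3\ve}\|f\|_p\int_I\frac{ds}{|1-z|^{1+\delta-3\ve}}
 \le c\,(n+1)^\delta\|f\|_p .
$$
So the operators $S_n^\delta$ are uniformly bounded. Since
$A^\delta_{n-|\jb|}/A_n^\delta\to1$, they converge to the identity on each
$\phi_\jb$, and hence on $L^p$ by density.
\end{proof}

This completes the proof of the main theorem. Nothing else in the paper depends
on the following remarks.

\begin{rem}
Theorem \ref{thm:pos} explains the sum of squares in \cite[Lemma 3.3]{X}. The
function $h_n$ is the complete symmetric polynomial of degree $n$ in
$x_\ell=\e^{2\pi it_\ell/3}$. Its classical expression as a quotient of
alternants reads
\begin{align*}
 (x_1-x_2)(x_2-x_3)(x_3-x_1)\,h_n
 &=\sum_{\rm cyclic}x_1(x_2^{n+2}-x_3^{n+2})\\
 &=2i\sum_{\rm cyclic}\e^{-\pi int_1/3}\sin\tfrac{(n+2)\pi(t_2-t_3)}3 .
\end{align*}
Since $|x_1-x_2|=2|\sin\frac{\pi(t_1-t_2)}3|$, taking squared moduli gives
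that lemma. Also, $(\delta+1)K_1^\delta=\delta-2+|h_1|^2$ and $h_1(1,0,-1)=0$,
so positivity fails for every $\delta<2$.
\end{rem}

\begin{rem}
For $\delta=1$ alone, the argument of \cite{X26} is also short, and it can be
freed from both the quoted kernel formula and Young's inequality. The exponent
$3/2$ below is taken from that paper. Let $G_1,G_2,G_3$ be the values of
$G(y)=1+y+\dots+y^n$ at $x_1/x_2$, $x_2/x_3$, $x_3/x_1$. Exactly
$(n+1-|\jb|)^+$ triples $k\in\{0,\dots,n\}^3$ satisfy
$(k_1-k_3,k_2-k_1,k_3-k_2)=\jb$, because the equation fixes $k$ up to a common
shift and forces $\max k_\ell-\min k_\ell=|\jb|$. Hence
$$
 (n+1)|K_n^1|=|G_1G_2G_3|
 \le\tfrac13\bigl(|G_1G_2|^{3/2}+|G_2G_3|^{3/2}+|G_3G_1|^{3/2}\bigr)
$$
by the inequality of arithmetic and geometric means. By orthogonality, any two
of the three ratios are independent and uniformly distributed on the circle.
Since $|G(\e^{2\pi is})|\le\min\{n+1,1/(2|s|)\}$ on $I$, the mean of
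$|G|^{3/2}$ is at most $3\sqrt{n+1}$. Thus $\|K_n^1\|_1\le9$.
\end{rem}

\begin{rem}
The norm $|\jb|$ is constant on the orbits of the reflection group
$\mathcal A_2$. The generalized cosine series of an invariant function is its
hexagonal series with the terms grouped in orbits, so the two series have the
same Ces\`aro means. Theorem \ref{thm:conv} therefore contains the result on the
triangle, \cite[Theorem 5.1]{X}.
\end{rem}

\section{Best approximation on the hexagon}

Let $1\le p\le\infty$, $f\in L^p$ and $r\in\NN$. As in \cite{X}, put
$\Delta_\ub f=f(\cdot+\ub)-f$, $\|\ub\|=(u_1^2+u_2^2)^{1/2}$, and
$$
 E_n(f)_p=\inf_{S\in\CH_n}\|f-S\|_p,\qquad
 \omega_r(f;h)_p=\sup_{\|\ub\|\le h}\|\Delta_\ub^rf\|_p .
$$
For $m\in\NN$, the operator $\Delta_{m\ub}$ is a sum of $m$ translates of
$\Delta_\ub$. Consequently
$\omega_r(f;\lambda h)_p\le(1+\lambda)^r\omega_r(f;h)_p$ for $\lambda>0$.

In \cite{X} the direct theorem rests on moments of powers of the $(C,1)$
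kernel, and the inverse theorem on a localized kernel estimated by Poisson
summation. Neither is needed, because the condition $|\jb|\le n$ can be imposed
one coordinate at a time.

\subsection{Direct theorem}

\begin{thm}
For $n\ge1$, we have $E_n(f)_p\le c\,\omega_r(f;\frac1n)_p$.
\end{thm}

\begin{proof}
Let $m=\lfloor\frac n{r+1}\rfloor+1$ and take the Jackson kernel
$$
 J(s)=\lambda\Bigl(\frac{\sin\pi ms}{\sin\pi s}\Bigr)^{2r+2},\qquad
 \int_IJ(s)\,ds=1,
$$
an even trigonometric polynomial of degree $(r+1)(m-1)\le n$. The quotient of
sines is at least $2m/\pi$ for $|s|\le\frac1{2m}$, so $\lambda\le cm^{-2r-1}$.
Its modulus is at most $\min\{m,1/(2|s|)\}$ on $I$. Hence
$J(s)\le cn(1+n|s|)^{-2r-2}$ on $I$, and
$\int_I(1+n|s|)^rJ(s)\,ds\le c$. Define
$$
 U=f-(-1)^r\int_{I^3}\Delta_{\vb(s)}^rf\;J(s_1)J(s_2)J(s_3)\,ds .
$$
Expanding the difference and using \eqref{shift}, we find
$$
 \wh U_\jb=\wh f_\jb\sum_{k=1}^r(-1)^{k+1}\binom rk
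   \wh J(kj_1)\wh J(kj_2)\wh J(kj_3).
$$
This vanishes for $|\jb|>n$, so $U\in\CH_n$. Finally,
$1+n\|\vb(s)\|\le3\prod_\ell(1+n|s_\ell|)$, and Minkowski's inequality gives
\[
 \|f-U\|_p\le3^r\omega_r(f;\tfrac1n)_p\Bigl(\int_I(1+n|s|)^rJ(s)\,ds\Bigr)^3
 \le c\,\omega_r(f;\tfrac1n)_p. \qedhere
\]
\end{proof}

\subsection{Inverse theorem}
The partial derivatives act on $\CH_n$ by
$\partial_\ell\phi_\jb=\frac{2\pi i}3j_\ell\phi_\jb$. We first prove the
Bernstein inequality, with an explicit constant.

\begin{thm}\label{thm:B}
For $S\in\CH_n$, $n\ge1$, and $\alpha\in\NN_0^3$,
$$
 \|\partial^\alpha S\|_p\le
 \bigl(\tfrac{4\pi n}3\bigr)^{\alpha_1+\alpha_2+\alpha_3}\|S\|_p .
$$
\end{thm}

\begin{proof}
The Fej\'er kernel $F(s)=\frac1n\bigl|\sum_{k=0}^{n-1}\e^{2\pi iks}\bigr|^2$ is
nonnegative and has coefficients $\wh F(m)=(1-|m|/n)^+$. For $|m|\le n$,
$$
 \int_I\e^{2\pi ims}F(s)\sin(2\pi ns)\,ds
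 =\frac{\wh F(m+n)-\wh F(m-n)}{2i}=\frac{im}{2n}.
$$
By \eqref{shift} it follows that
$$
 \partial_\ell S(\tb)=\frac{4\pi n}3\int_IS(\tb+s\vb_\ell)F(s)\sin(2\pi ns)\,ds .
$$
Hence $\|\partial_\ell S\|_p\le\frac{4\pi n}3\|S\|_p$. Since
$\partial_\ell S\in\CH_n$, we may iterate.
\end{proof}

\begin{thm}
For $h>0$,
$$
 \omega_r(f;h)_p\le c\,h^r\sum_{0\le n\le1/h}(n+1)^{r-1}E_n(f)_p .
$$
\end{thm}

\begin{proof}
For $h>1$, use $\omega_r(f;h)_p\le2^rE_0(f)_p$. Otherwise choose $m\ge0$ with
$2^m\le1/h<2^{m+1}$. For $S\in\CH_n$, Theorem \ref{thm:B} gives
$$
 \|\Delta_\ub S\|_p\le\Bigl\|\sum_\ell u_\ell\partial_\ell S\Bigr\|_p
 \le cn\|\ub\|\,\|S\|_p,
$$
and so $\omega_r(S;h)_p\le c(nh)^r\|S\|_p$. Let $U_k$ be a best approximation
to $f$ from $\CH_{2^k-1}$, with error $e_k$. Then $U_0$ is constant and
$\|U_k-U_{k-1}\|_p\le2e_{k-1}$. Writing
$f=(f-U_m)+U_0+\sum_{k=1}^m(U_k-U_{k-1})$, we obtain
$$
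 \omega_r(f;h)_p\le2^re_m+c\,h^r\sum_{k=1}^m2^{kr}e_{k-1}
 \le c\,h^r\sum_{k=0}^m2^{kr}e_k .
$$
Here $e_0=E_0(f)_p$, and for $k\ge1$ the monotonicity of $E_n(f)_p$ gives
$2^{kr}e_k\le2^r\sum_{2^{k-1}\le n<2^k}(n+1)^{r-1}E_n(f)_p$.
\end{proof}

\end{document}
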